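\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RMQ}{\textsf{RMQ}}
\newcommand{\LCA}{\textsf{LCA}}
\newcommand{\depth}{\textnormal{\texttt{depth}}}

\title{Compressed Range Minimum Queries, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Range minimum queries on a string $S$ over $[0,\sigma)$ can be answered from a grammar for $S$, or from a top-tree compression of its Cartesian tree. Gawrychowski, Jo, Mozes and Weimann proved that a grammar of size $s$ and depth $h$ yields a top-tree compression of size $O(s\sigma)$ and depth $O(h\log\sigma)$. Their proof describes in detail how two Cartesian trees interleave when their strings are concatenated. We give a short, self-contained proof that needs no such description. It rests on the observation that all but $2\sigma$ nodes of a Cartesian tree keep their children, however the string is extended. The resulting depth is $O(h)$. We also simplify their proof that the factor $\sigma$ in the size is necessary.
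\end{abstract}

\section{Introduction}

Let $S$ be a string of length $n$ whose symbols are integers in $[0,\sigma)$, where $\sigma\ge2$. The range minimum query $\RMQ(i,j)$ asks for the position of the leftmost minimum of $S[i\dots j]$. All the answers are encoded in the {\em Cartesian tree} $\mathcal C=CT(S)$~\cite{Vuillemin}. Its nodes are the positions of $S$, its root is the leftmost minimum, and the two subtrees of the root are the Cartesian trees of the strings before and after that position. In this tree, $\RMQ(i,j)$ is the lowest common ancestor $\LCA(i,j)$.

For arbitrary strings, $2n+o(n)$ bits suffice to answer queries in constant time, and this is optimal up to lower order terms~\cite{FH}. For repetitive strings, Gawrychowski, Jo, Mozes and Weimann~\cite{GJMW} studied two ways to use less space. One represents $S$ by a straight line program (SLP). The other represents $\mathcal C$ by a top-tree compression~\cite{BGLW}, on which they answer queries in time proportional to its depth. Their main result is that the second representation can always be made at most $O(\sigma)$ times larger than the first. Later work has considered encodings for bounded alphabets~\cite{JS} and practical compression of Cartesian trees~\cite{CL}, but we know of no other proof of this comparison.

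\subsection{Our results and techniques}

\paragraph{The upper bound.}
In Section~\ref{sec:upper} we prove the following.

\begin{theorem}\label{thm:upper}
If an SLP $\mathcal S$ generates a string $S$ over an alphabet of size $\sigma$, then the Cartesian tree of $S$ has a top-tree compression of size $O(|\mathcal S|\cdot\sigma)$ and depth $O(\depth(\mathcal S))$.
\end{theorem}

This is Theorem~1.3 of~\cite{GJMW}, with a factor $\log\sigma$ removed from the depth. The better depth also follows by combining that theorem with the balancing theorem of Ganardi, Je\.z and Lohrey~\cite{GJL}. Our contribution is the proof, which uses neither result.

As in~\cite{GJMW}, we process the SLP rule by rule and create $O(\sigma)$ clusters for each rule $C\to AB$. The original proof maintains two families of clusters, indexed by symbols, along the leftmost and rightmost paths of every Cartesian tree. To update them it compares the roots of $CT(A)$ and $CT(B)$, splits both trees, interleaves two of the parts by a marking procedure, identifies each cluster of $CT(C)$, and balances the merges.

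Of these steps we keep only the balancing. We delete the at most $2\sigma$ strict prefix minima and strict suffix minima from a Cartesian tree, and observe that the remaining components survive any extension of the string (Lemma~\ref{lem:local}). So $CT(C)$ consists of old components and at most $4\sigma$ other nodes, and we never need to know how these are arranged. The balancing (Lemma~\ref{lem:assemble}) is the classical recursion on tree separators~\cite{Brent,Ruzzo}, applied to tree grammars in~\cite{GHJLN}. We include its proof.

\paragraph{The lower bound.}
In Section~\ref{sec:lower}, which is independent of the upper bound, we reprove Theorem~1.4 of~\cite{GJMW}.

\begin{theorem}\label{thm:lower}
For all sufficiently large $\sigma$ and $s=\Omega(\sigma^2)$, some string over $[0,\sigma)$ has an SLP of size $s$, while every top-tree compression of its Cartesian tree has size $\Omega(s\cdot\sigma)$.
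\end{theorem}

We take two ideas from~\cite{GJMW}: pair many increasing strings with many decreasing ones, and charge each resulting pattern to the smallest cluster that contains it. There, the patterns are made from auxiliary strings of equal length, which are required to have distinct Cartesian trees. We replace these strings by runs of a single symbol, so that a pattern is just a pair of path lengths.

\section{The Compressed Representations}

\subsection{Compressing the string}

An SLP $\mathcal S$ is an acyclic grammar with one rule for each variable, of the form $C\to a$ for a symbol $a$, or $C\to AB$ for variables $A,B$. Its size $|\mathcal S|$ is the number of rules. We identify a variable with the string it derives. The depth $h(C)$ is $0$ for a rule of the first form, and $1+\max\{h(A),h(B)\}$ for the second. We write $\depth(\mathcal S)$ for the depth of the start variable. Logarithms are binary, so $\log n\le\depth(\mathcal S)$.

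\subsection{Compressing the Cartesian tree}\label{sec:tree}

We recall the definitions of~\cite{AHLT,BGLW} for a binary tree $T$. A {\em cluster} with {\em top} node $v$ consists of one or both of the edges from $v$ to its children, together with all edges below them. One node $u\neq v$ of the cluster may be chosen as its {\em bottom} node, in which case all edges below $u$ are left out. Two edge-disjoint clusters that share a node can be {\em merged} if their union is a cluster. The merge is {\em vertical}, written $X\circ Y$, if the bottom of $X$ is the top of $Y$. It is {\em horizontal}, written $X\parallel Y$, if the tops coincide.

A {\em top-tree} of a cluster is a binary tree of merges that produces the cluster from single edges. Its leaves are labeled $e_\ell$ or $e_r$, for left and right edges. An internal node is labeled with the direction of its merge and with which operands have a bottom node. These labels determine the shape of the cluster and the node shared by the operands of each merge. A {\em top-tree compression} $\mathcal T$ of $T$ is the DAG obtained from a top-tree of $T$ by identifying equal subtrees, and $|\mathcal T|$ is its number of nodes.

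We will create a DAG one merge at a time, reusing a top-tree for all clusters with the same shape and the same choice of bottom node. We allow a bottom node to be a leaf of $T$. In~\cite{BGLW} such a cluster counts as having no bottom node, which changes only the labels. To follow that convention, keep two copies of each node of the final DAG, according to whether its bottom node is a leaf of $T$. This at most doubles the size and preserves the depth.

A {\em fragment} is a nonempty connected set $K$ of nodes such that at most one node outside $K$ has its parent in $K$. That node, if it exists, is the {\em exit} of $K$. The edges from the nodes of $K$ to their children form a cluster $E(K)$, whose top is the root of $K$ and whose bottom is the exit. To {\em build} $K$ is to add a top-tree of $E(K)$ to the DAG. If $K$ is a single leaf then $E(K)$ is empty, and there is nothing to add.

\begin{lemma}\label{lem:assemble}
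Let $d\ge0$, and let a fragment $K$ be partitioned into $m$ blocks. Suppose that each block $Q$ is a single node, or a fragment already built with depth at most $d+6\log|Q|$. Then $K$ can be built with at most $4m$ new merges and depth at most $d+6+6\log|K|$.
\end{lemma}

\begin{proof}
We may {\em cut out} a block $Q$ if $K$ has no exit, or if $Q$ contains an ancestor of the exit. This leaves at most one component $U$ above $Q$ and at most two below it, each a union of blocks. They are all fragments: the only exit of $U$ is the root of $Q$, and a component below $Q$ has no exit except possibly that of $K$. If $Q$ is a built fragment with component $D$ below it, or a single node with components $L,R$ below it, then respectively
\[
E(K)=E(U)\circ\bigl(E(Q)\circ E(D)\bigr)
\quad\text{or}\quad
E(K)=E(U)\circ\bigl((e_\ell\circ E(L))\parallel(e_r\circ E(R))\bigr),
\]
where missing or empty operands are omitted. Thus a cut costs at most four merges and three levels of depth.

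We use induction on $|K|$. Let $c$ be a centroid of $K$, that is, a node whose removal leaves components of size at most $|K|/2$. If $K$ has no exit, cut out the block of $c$. If $K$ has an exit $x$, first cut out the block of $\LCA(c,x)$. Should $c$ survive, the root of its component is a proper descendant of $\LCA(c,x)$, and so is not an ancestor of $x$. This component therefore has no exit, and we cut the block of $c$ out of it.

After at most two cuts, every remaining component has size at most $|K|/2$. By induction it can be built with depth at most $d+6+6\log(|K|/2)=d+6\log|K|$. The other operands, which are built blocks and single edges, obey the same bound. The cuts add at most six levels. Every block is cut out once in the whole recursion, so there are at most $4m$ merges.
\end{proof}

\section{Comparing the Two Representations}

We use one standard fact about a node $v$ of the Cartesian tree of a string $W$.
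\begin{itemize}
\item[$(*)$] The left subtree of $v$ is the Cartesian tree of the longest substring that ends at $v-1$ and has all symbols $>W[v]$. The right subtree is the Cartesian tree of the longest substring that starts at $v+1$ and has all symbols $\ge W[v]$.
\end{itemize}
Indeed, the subtree of $v$ occupies an interval whose leftmost minimum is $v$. The position just before the interval, if any, is an ancestor of $v$, so its symbol is $\le W[v]$. The position just after it, if any, has $v$ in its left subtree, so its symbol is $<W[v]$.

\subsection{An upper bound}\label{sec:upper}

\paragraph{The pieces of a string.}
A position $v$ of $W$ is a {\em record} if $W[v]$ is strictly smaller than all symbols before it, or strictly smaller than all symbols after it. A record is the first or the last occurrence of its symbol, so there are at most $2\sigma$ records. The {\em pieces} of $W$ are the connected components that remain when the records are deleted from $CT(W)$. For example, $W=31211412$ has records at positions $1,2,7,8$, and its pieces are $\{3,4,5\}$ and $\{6\}$.

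\begin{lemma}\label{lem:local}
A position that is not a record of $W$ has the same left and right children in $CT(W)$ as in $CT(XWY)$, for all strings $X,Y$. Moreover, every piece of $W$ is a fragment.
\end{lemma}

\begin{proof}
If $v$ is not a record, then $W$ has a symbol $\le W[v]$ on each side of $v$. Let $\ell<v<r$ be the nearest such positions. By $(*)$, in both trees the left subtree of $v$ is $CT(W[\ell+1\dots v-1])$. If $W[r]<W[v]$, then in both trees the right subtree is $CT(W[v+1\dots r-1])$. If $W[r]=W[v]$, then in both trees the right child is $r$. This proves the first claim.

The left subtree of $v$ contains no record, since its positions lie between $\ell$ and $v$ and have larger symbols than both. Now, a node outside a piece whose parent is in the piece must be a record. It is therefore reached from the root of the piece by right edges only, and so there is at most one such node.
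\end{proof}

\paragraph{Building the pieces.}
We process the variables bottom-up. For each variable $C$ we make sure that every piece $P$ of $C$ is built with depth at most $6h(C)+6\log|P|$. A single symbol has no pieces, so consider a rule $C\to AB$.

Mark in $CT(C)$ the at most $4\sigma$ positions that are records of $A$ or of $B$. By Lemma~\ref{lem:local}, all unmarked nodes keep their children. Hence the components of unmarked nodes are exactly the pieces of $A$ and of $B$, with unchanged clusters. We call them {\em old} pieces; they are already built.

Every record of $C$ is a record of the part, $A$ or $B$, that contains it, and so is marked. Thus every piece of $C$ is partitioned into marked nodes and old pieces, which we take as its blocks. A piece with no marked node is itself old and needs no work. In the other pieces of $C$, every old piece is adjacent to a marked node. A node has at most three neighbors, so these pieces have at most $16\sigma$ blocks altogether. They are fragments by Lemma~\ref{lem:local}. Lemma~\ref{lem:assemble}, with $d=6(h(C)-1)$, builds them with the required depth and $O(\sigma)$ merges in total.

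Finally, $\mathcal C$ itself is a fragment, and the records and pieces of $S$ partition it into at most $8\sigma$ blocks. We apply Lemma~\ref{lem:assemble} once more, with $d=6\,\depth(\mathcal S)$. We have used $O(|\mathcal S|\cdot\sigma)$ merges, and the depth is at most
\[
6\,\depth(\mathcal S)+6+6\log n\;\le\;12\,\depth(\mathcal S)+6 .
\]
Identifying any remaining equal subtrees can only make the DAG smaller. This proves Theorem~\ref{thm:upper}.

\subsection{A lower bound}\label{sec:lower}

Let $u$ be a node with two children in a binary tree. From $u$, walk down through each child until the first node that does not have exactly one child. The two paths form the {\em fork} at $u$. Its {\em type} is the pair of their lengths in edges, the left one first.

\begin{lemma}\label{lem:forks}
If a binary tree has forks of $f$ different types, then each of its top-tree compressions $\mathcal T$ satisfies $|\mathcal T|\ge f/2$.
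\end{lemma}

\begin{proof}
Charge a fork $F$ to the smallest cluster $X$ of the top-tree that contains all its edges. Then $X$ is a merge of two clusters that both contain edges of $F$, so $F$ passes through their shared node $x$. Every node of $X$ other than its top keeps all or none of its children in $X$. Hence $F$ is also a fork of $X$, viewed as a tree on its own. At most two forks of $X$ pass through $x$: the fork at $x$, and the one that uses the edge above $x$. A node of $\mathcal T$ determines the shape of $X$ and the location of $x$, so it is charged with at most two types.
\end{proof}

Let $N=\lfloor\sqrt{s/10}\rfloor$ and $k=\min\{N,\lfloor(\sigma-1)/2\rfloor\}$. Then $N^2=\Theta(s)$, and $k=\Theta(\sigma)$ because $s=\Omega(\sigma^2)$. Write $a^p$ for a run of $p$ copies of the symbol $a$. For $1\le i,j\le N$ let
\[
A_i=2^{N+i}\,4^{2N+i}\cdots(2k)^{kN+i},
\qquad
B_j=(2k-1)^{j+1}\cdots3^{j+1}\,1^{j+1},
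\]
and let $S$ be the concatenation of the $N^2$ strings $A_iB_j0$.

For an even symbol $a=2t$, at most $3N$ rules produce $a^1,\dots,a^N$, then $a^{2N},\dots,a^{tN}$, and then every $a^{tN+i}$. The runs of an odd symbol take $N+1\le2N$ rules. Forming all $A_i$ and $B_j$ takes at most $2Nk$ more rules, and forming $S$ takes $3N^2$. The total is at most $7Nk+3N^2\le s$. Appending zeros to $S$, one per rule, makes it exactly $s$ and does not affect what follows.

By $(*)$, each $CT(A_iB_j)$ occurs in $\mathcal C$ as the left subtree of the following $0$. In this subtree, let $u_t$ be the first occurrence of $2t-1$, for $1\le t\le k$. We read off its fork from $(*)$. The right subtree of $u_t$ is a path formed by the other $j$ copies of $2t-1$. The left child of $u_t$ is the first copy of $2t$, so $u_t$ has two children. The $tN+i$ copies of $2t$ form a path of right edges and have no left children. If $t<k$, the right child of the last copy is $u_{t+1}$.

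So for $t<k$ the fork at $u_t$ has type $(tN+i+1,\,j)$. These $(k-1)N^2$ types are all different, and Lemma~\ref{lem:forks} gives $|\mathcal T|\ge(k-1)N^2/2=\Omega(s\cdot\sigma)$. This proves Theorem~\ref{thm:lower}.

\end{document}
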